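\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\intercal}}

\begin{document}

\title{A Short Proof of the Asymptotics for Largest Eigenvalues of Principal Minors of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the largest eigenvalue among all $m\times m$ principal minors of a white Wishart matrix with parameters $n$ and $p$. Cai, Jiang and Li proved that $(T-n)/\sqrt n-2\sqrt{m\log p}$ tends to zero, with convergence of all exponential moments, when $m$ and $p$ do not grow too fast. We give a short proof under a weaker assumption. The lower bound, which is the hard part, follows from one application of Slepian's inequality. No second moment computation, density formula or approximation of Wishart matrices by Wigner matrices is needed. The argument also applies to Gaussian Wigner matrices.
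\end{abstract}

\section{Introduction}

The largest eigenvalue of a single Gaussian random matrix is well understood; see, for example, \cite{TW} and \cite{J}. Problems with a sparsity constraint lead instead to the largest eigenvalue over many overlapping submatrices. Let $X$ be an $n\times p$ matrix with i.i.d.\ $N(0,1)$ entries, and let $T_{m,n,p}$ be the largest eigenvalue among the $m\times m$ principal minors of $X\tp X$. In compressed sensing, $T_{m,n,p}/n-1$ is the upper restricted isometry constant of order $m$ of the matrix $X/\sqrt n$ \citep{CT}. The main theorem of \cite{CJL} states that, under growth conditions on $m$ and $p$,
\begin{equation}\label{intro}
\frac{T_{m,n,p}-n}{\sqrt n}-2\sqrt{m\log p}\to0
\end{equation}
in probability and in the sense of exponential moments. Their proof first treats Wigner matrices, using the second moment method. It then passes to Wishart matrices through expansions of the matrix and eigenvalue densities, with each tail divided into three ranges.

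Several authors have since studied this problem. \cite{HKF} obtained the upper bound to first order, allowing non-Gaussian entries. \cite{FTWY} found Gumbel fluctuations for the Gaussian orthogonal ensemble (GOE) with $m$ fixed. \cite{JQ} derived the limiting law of $T_{2,n,p}$ when $p=o(n^{1/7})$. \cite{DJPY} simplified the second moment argument by a blocking construction and obtained first-order limits in new regimes. Lower bounds of the correct order, without the sharp constant, are given in \cite{LXG}. To our knowledge, the original proof has remained the only one of \eqref{intro} in its full range.

\subsection{Main results and organization of the paper}

We prove \eqref{intro}, including the exponential moments, by a direct argument. Its main step is the inequality
\begin{equation}\label{key}
\E\sqrt{T_{m,n,p}}\ \ge\ \frac12\,\E\lambda_1(G)+\frac1{\sqrt{2m}}\,\E\max_{|S|=m}\sum_{i\in S}g_i ,
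\end{equation}
valid for all $n$ and all $m\le p$. Here $\lambda_1(G)$ is the largest eigenvalue of an $n\times n$ GOE matrix and $g_1,\dots,g_p$ are i.i.d.\ $N(0,1)$. The first term involves no minors, and the second is a sum of order statistics. Both are easy to estimate, and together they give the sharp constant.

Section \ref{sec:set} fixes the notation and Section \ref{sec:main} states the results. They are proved in Section \ref{sec:proof}. One elementary lemma is left to the Appendix.

\section{Problem settings}\label{sec:set}

For a symmetric matrix $A$, write $\lambda_1(A)$ for its largest eigenvalue, $\|A\|$ for its spectral norm and $A_S=(a_{ij})_{i,j\in S}$ for a principal minor. The letter $S$ always denotes an $m$-element subset of $\{1,\dots,p\}$. With $X$ as above, put $W=X\tp X$ and
\[
T_{m,n,p}=\max_S\lambda_1(W_S).
\]
If $\Sigma_m$ is the set of unit vectors in $\R^p$ with at most $m$ nonzero coordinates, then
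\begin{equation}\label{var}
\sqrt{T_{m,n,p}}=\max_{v\in\Sigma_m}\|Xv\|=\max_{v\in\Sigma_m}\max_{\|u\|=1}u\tp Xv .
\end{equation}

For $0\le\eta\le2$, let $\tilde W$ be a $p\times p$ symmetric matrix whose upper triangular entries are independent, with law $N(0,\eta)$ on the diagonal and $N(0,1)$ off it. Put $\tilde T_{m,p}=\max_S\lambda_1(\tilde W_S)$. Expanding the quadratic forms gives
\begin{equation}\label{cov}
\E\big[(x\tp\tilde Wx)(y\tp\tilde Wy)\big]=2\langle x,y\rangle^2-(2-\eta)\sum_i x_i^2y_i^2 .
\end{equation}
By a GOE matrix, of any order, we mean the case $\eta=2$.

\section{Main results}\label{sec:main}

We let $n\to\infty$ and $p=p_n\to\infty$. The integer $m=m_n\ge1$ may be bounded or unbounded.

\medskip\noindent
{\bf Assumption 1.} The parameters satisfy
\begin{align}
m&=o\Big(\frac{\log p}{(\log\log p)^2}\Big),\label{A1}\\
m\log p&=o(\sqrt n).\label{A2}
\end{align}

\cite{CJL} assume that $m$ is fixed and $\log p=o(\sqrt n)$, or else that $m\to\infty$ and
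\[
m=o\Big(\min\Big\{\frac{(\log p)^{1/3}}{\log\log p},\ \frac{n^{1/4}}{(\log n)^{3/2}(\log p)^{1/2}}\Big\}\Big).
\]
Each alternative implies \eqref{A1} and \eqref{A2}; the second even gives $m^2\log p=o(\sqrt n)$. The next result therefore contains their Theorem 1.

\begin{theorem}\label{thm:wishart}
Under Assumption 1,
\[
Z_n:=\frac{T_{m,n,p}-n}{\sqrt n}-2\sqrt{m\log p}
\]
converges to $0$ in probability, and for all $\alpha>0$ and $\delta>0$,
\begin{equation}\label{mgf}
\lim_{n\to\infty}\E\big[e^{\alpha|Z_n|}\mathbf 1_{\{|Z_n|\ge\delta\}}\big]=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sharp}
When \eqref{A1} holds, condition \eqref{A2} is also necessary for \eqref{mgf}. This is verified in Section \ref{sec:ext}.
\end{remark}

\begin{remark}
In a separate remark, \cite{CJL} state an analogue for the smallest eigenvalues of the Wishart minors and omit its proof. Inequality \eqref{key} concerns maxima, and that analogue is not treated here.
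\end{remark}

\subsection{Extensions}

The same argument handles Wigner matrices.

\begin{theorem}\label{thm:wigner}
Let $0\le\eta\le2$ and $m\ge2$, and assume \eqref{A1}. Then both conclusions of Theorem \ref{thm:wishart} hold with $Z_n$ replaced by
\[
\tilde Z_p:=\tilde T_{m,p}-\sqrt{[4(m-1)+2\eta]\log p}.
\]
\end{theorem}

For $\eta=2$ this contains Theorem 2 of \cite{CJL}. For general $\eta\le 2$ it strengthens their Theorem 3, where the ratio of the two terms is shown to tend to $1$.

\section{Technical Proofs}\label{sec:proof}

Write $T=T_{m,n,p}$ and $b=\sqrt{m\log p}$, so that $b\to\infty$. Conditions \eqref{A1} and \eqref{A2} read, respectively,
\begin{equation}\label{Ab}
m\log\log p=o(b)\qquad\text{and}\qquad b^2=o(\sqrt n).
\end{equation}
Asymptotic estimates are understood for large $n$. We use three textbook facts.

\begin{itemize}
\item[(F1)] \emph{Slepian's inequality} \citep[Theorem 7.2.1]{V18}. Let $(A_t)$ and $(B_t)$ be centered Gaussian processes with continuous paths on a compact metric space. If $\E A_t^2=\E B_t^2$ and $\E A_sA_t\le\E B_sB_t$ for all $s,t$, then $\E\max_tA_t\ge\E\max_tB_t$.

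\item[(F2)] \emph{Gaussian concentration} \citep[Theorem 5.5]{BLM}. If $Y$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\E e^{\theta(Y-\E Y)}\le e^{\theta^2L^2/2}$ for all $\theta\in\R$. In particular, ${\rm Var}(Y)\le L^2$.

\item[(F3)] \emph{Nets} \citep[Lemmas 5.2 and 5.4]{V12}. For $0<\varepsilon<1/2$ there is a set $N$ of at most $(3/\varepsilon)^m$ unit vectors in $\R^m$ such that $(1-2\varepsilon)\|A\|\le\max_{v\in N}|v\tp Av|$ for every symmetric $m\times m$ matrix $A$.
\end{itemize}

\subsection{The Strategy of the Proof}

We bound $\E e^{\alpha Z_n}$ from above and $\E Z_n$ from below. These two bounds force $Z_n\to0$, and concentration then gives \eqref{mgf}.

The upper bound is the usual net argument for restricted isometries \citep{BDDW}. Like \cite{HKF}, we apply it to the centered matrix. A mesh of size $1/\log p$ is then fine enough, however large $n$ is.

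For the lower bound we use test vectors that are constant on their support, as do \cite{CJL}. The new step is to compare the bilinear process in \eqref{var} with the sum of a quadratic process in $u$ and a linear process in $v$. It rests on the inequalities $2r\rho\le r^2+\rho^2\le r^2+\rho$ for $0\le\rho\le1$. The first of them has a precedent in spin glass theory, where the arithmetic--geometric mean inequality is used to compare multi-species models with single-species ones; see \cite{BS} and \citet[Section 9]{CIM}.

\subsection{Proof of Theorem \ref{thm:wishart}}

The two bounds are as follows.

\begin{proposition}\label{prop:up}
Under Assumption 1, $\limsup_{n\to\infty}\E e^{\alpha Z_n}\le1$ for every $\alpha>0$.
\end{proposition}

\begin{proposition}\label{prop:low}
Under \eqref{A1}, $\E\sqrt T\ge\sqrt n+b-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:wishart}]
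Let $D=\sqrt T-\sqrt n-b$. Then
\begin{equation}\label{ZD}
Z_n=2D+\frac{(b+D)^2}{\sqrt n}\ge2D,
\end{equation}
so $\E Z_n\ge-o(1)$ by Proposition \ref{prop:low}. With Proposition \ref{prop:up}, this gives
\[
\limsup_{n\to\infty}\E\big(e^{Z_n}-1-Z_n\big)\le0 .
\]
The function $e^z-1-z$ is nonnegative, and it is bounded away from zero on $\{|z|\ge\delta\}$. Hence $\PP(|Z_n|\ge\delta)\to0$.

By \eqref{var}, $D$ is a $1$-Lipschitz function of the entries of $X$. So (F2) and Proposition \ref{prop:low} yield, for every $\alpha>0$,
\[
\E e^{-\alpha Z_n}\le\E e^{-2\alpha D}\le e^{-2\alpha\E D+2\alpha^2}=O(1).
\]
Together with Proposition \ref{prop:up}, this shows that $\E e^{\alpha|Z_n|}=O(1)$ for every $\alpha>0$. By the Cauchy--Schwarz inequality,
\[
\E\big[e^{\alpha|Z_n|}\mathbf 1_{\{|Z_n|\ge\delta\}}\big]\le\big(\E e^{2\alpha|Z_n|}\big)^{1/2}\,\PP(|Z_n|\ge\delta)^{1/2}\to0.\qedhere
\]
\end{proof}

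\begin{proof}[Proof of Proposition \ref{prop:up}]
Put $H=(W-nI_p)/\sqrt n$, so that $Z_n+2b=\max_S\lambda_1(H_S)$. For a unit vector $v$ we have $v\tp Wv\sim\chi^2_n$. With $x=\pm2b/\sqrt n$, which tends to $0$, \eqref{Ab} gives
\begin{equation}\label{chi}
\log\E e^{\pm b\,v\tp Hv}=-\frac n2\big[x+\log(1-x)\big]=b^2+O\Big(\frac{b^3}{\sqrt n}\Big)=b^2+o(b).
\end{equation}
Take $\varepsilon=1/\log p$ in (F3) and place a copy of $N$ on each support $S$. This produces a set $\mathcal N\subset\Sigma_m$ with
\[
|\mathcal N|\le p^m(3\log p)^m=e^{b^2+o(b)},\qquad(1-2\varepsilon)(Z_n+2b)\le\max_{v\in\mathcal N}|v\tp Hv|,
\]
where \eqref{Ab} was used again. Let $\beta=(1-2\varepsilon)b$. Then
\[
\E e^{\beta(Z_n+2b)}\le\sum_{v\in\mathcal N}\big(\E e^{b\,v\tp Hv}+\E e^{-b\,v\tp Hv}\big)\le e^{2b^2+o(b)}.
\]
Since $2\beta b=2b^2-4m=2b^2-o(b)$, we get $\E e^{\beta Z_n}\le e^{o(b)}$. As $\beta\sim b\to\infty$, Jensen's inequality gives $\E e^{\alpha Z_n}\le(\E e^{\beta Z_n})^{\alpha/\beta}\le e^{o(1)}$.
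\end{proof}

For Proposition \ref{prop:low} we need two classical estimates. Short proofs are included in the Appendix.

\begin{lemma}\label{lem}
Let $g_1,g_2,\dots$ be i.i.d.\ $N(0,1)$ and let $G$ be an $n\times n$ GOE matrix. Then
\begin{itemize}
\item[(i)] $\E\max_{i\le q}g_i\ge\sqrt{2\log q}-O\big(\log\log q/\sqrt{\log q}\,\big)$ as $q\to\infty$;
\item[(ii)] $\E\lambda_1(G)\ge2\sqrt n-O(n^{-1/6})$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Take $G$ and $g=(g_1,\dots,g_p)\tp$ as in the lemma, independent of each other. Let $v_S\in\Sigma_m$ have coordinates $m^{-1/2}$ on $S$ and $0$ elsewhere. For unit vectors $u\in\R^n$, define
\[
A_{u,S}=u\tp Xv_S,\qquad B_{u,S}=\frac12\,u\tp Gu+\frac1{\sqrt2}\,g\tp v_S .
\]
Given two indices $(u,S)$ and $(u',S')$, put $r=\langle u,u'\rangle$ and $\rho=\langle v_S,v_{S'}\rangle=|S\cap S'|/m$. Since $0\le\rho\le1$, formula \eqref{cov} with $\eta=2$ shows that
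\[
\E A_{u,S}A_{u',S'}=r\rho\le\frac{r^2+\rho^2}2\le\frac{r^2+\rho}2=\E B_{u,S}B_{u',S'} .
\]
Both processes have variance $1$. By \eqref{var} and (F1),
\[
\E\sqrt T\ge\E\max_{u,S}A_{u,S}\ge\E\max_{u,S}B_{u,S}=\frac12\,\E\lambda_1(G)+\frac1{\sqrt2}\,\E\max_Sg\tp v_S ,
\]
which is \eqref{key}.

The first term is at least $\sqrt n-o(1)$ by Lemma \ref{lem}(ii). For the second, take $m$ disjoint blocks of $q=\lfloor p/m\rfloor$ indices, and form $S$ by picking the largest $g_i$ in each block. By \eqref{A1}, $\log q=\log p-O(\log\log p)$. Lemma \ref{lem}(i) and \eqref{A1} then give
\begin{equation}\label{top}
\E\max_Sg\tp v_S\ge\sqrt m\;\E\max_{i\le q}g_i\ge\sqrt2\,b-O\Big(\frac{\sqrt m\log\log p}{\sqrt{\log p}}\Big)=\sqrt2\,b-o(1).
\end{equation}
So the second term is at least $b-o(1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:wigner} and Remark \ref{rem:sharp}}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
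Define $\sigma>0$ by $\sigma^2=1-(2-\eta)/(2m)\in[1/2,1]$. Put $H=\tilde W/\sigma$ and
\[
Z=\tilde Z_p/\sigma=\max_S\lambda_1(H_S)-2b .
\]
Since $|\tilde Z_p|\le|Z|$, it suffices to prove the two conclusions for $Z$.

For $v\in\Sigma_m$ we have $\sum_iv_i^4\ge1/m$, so ${\rm Var}(v\tp Hv)\le2$ by \eqref{cov}. Thus $\log\E e^{\pm b\,v\tp Hv}\le b^2$. With this in place of \eqref{chi}, which was the only use of \eqref{A2}, the proof of Proposition \ref{prop:up} gives $\limsup\E e^{\alpha Z}\le1$ for every $\alpha>0$.

Next, with $\rho=|S\cap S'|/m$, formula \eqref{cov} gives
\[
\E\big[(v_S\tp Hv_S)(v_{S'}\tp Hv_{S'})\big]=\frac{\rho}{\sigma^2}\Big(2\rho-\frac{2-\eta}m\Big)\le2\rho,
\]
with equality when $S=S'$. Comparing with the process $\sqrt2\,g\tp v_S$ by (F1), and using \eqref{top}, we obtain $\E Z\ge-o(1)$.

Finally, $Z$ is a $2$-Lipschitz function of the standard normal variables that generate $\tilde W$, so $\E e^{-\alpha Z}=O(1)$ by (F2). These three estimates imply both conclusions, exactly as in the proof of Theorem \ref{thm:wishart}.
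\end{proof}

\begin{proof}[Proof of Remark \ref{rem:sharp}]
Assume \eqref{A1}. By \eqref{ZD}, Jensen's inequality and Proposition \ref{prop:low},
\[
\E Z_n\ge2\E D+\frac{(b+\E D)^2}{\sqrt n}\ge(1-o(1))\frac{b^2}{\sqrt n}-o(1).
\]
If \eqref{mgf} holds for all $\alpha,\delta>0$, then $\E|Z_n|\to0$, and hence $b^2=o(\sqrt n)$.
\end{proof}

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of Lemma \ref{lem}}

\begin{proof}[Proof of (i)]
Let $t=\sqrt{2\log q-4\log\log q}$. Then
\[
\PP(g_1>t)\sim\frac{e^{-t^2/2}}{t\sqrt{2\pi}}=\frac{(\log q)^2}{qt\sqrt{2\pi}},
\]
so $\PP(g_1>t)\ge(\log q)/q$ for large $q$. The event $F=\{\max_{i\le q}g_i\le t\}$ therefore has probability at most $1/q$. By the Cauchy--Schwarz inequality,
\[
\E\max_{i\le q}g_i\ge t\,\PP(F^c)+\E[g_1\mathbf 1_F]\ge t-\frac tq-\frac1{\sqrt q}=\sqrt{2\log q}-O\Big(\frac{\log\log q}{\sqrt{\log q}}\Big).\qedhere
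\]
\end{proof}

\begin{proof}[Proof of (ii)]
We evaluate the tridiagonal form of \cite{Tr} on a test vector, a standard device; see, for example, \cite{LR}. Conjugate $G$ by an orthogonal matrix, depending only on its first column, that fixes $e_1$ and sends $(0,G_{21},\dots,G_{n1})\tp$ to a positive multiple of $e_2$. This multiple has the $\chi_{n-1}$ law. By independence and orthogonal invariance, the lower right block remains a GOE matrix of order $n-1$. Repeating the step inside that block, we reach a symmetric tridiagonal matrix $J$ with the same eigenvalues as $G$, with $\E J_{ii}=0$ and $J_{i,i+1}\sim\chi_{n-i}$. A $\chi$ variable has variance at most $1$ by (F2), so $\E J_{i,i+1}\ge\sqrt{n-i-1}$.

Let $k=\lfloor n^{1/3}\rfloor$ and $\theta=\pi/(k+1)$. Let $w$ be the nonnegative unit vector with $w_i$ proportional to $\sin(i\theta)$ for $i\le k$, and $w_i=0$ for $i>k$. Setting $w_0=0$, we have $w_{i-1}+w_{i+1}=2w_i\cos\theta$ for $1\le i\le k$. Multiplying by $w_i$ and summing gives $\sum_{i=1}^{k-1}w_iw_{i+1}=\cos\theta$. Hence
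\[
\E\lambda_1(G)\ge\E\,w\tp Jw=2\sum_{i=1}^{k-1}w_iw_{i+1}\,\E J_{i,i+1}\ge2\sqrt{n-k}\,\cos\theta=2\sqrt n-O(n^{-1/6}).\qedhere
\]
\end{proof}

\end{document}
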